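\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sun}{\mathbb{S}_{1}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rek}[theorem]{Remark}

\title{Phase transitions for random recursive laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We throw independent chords $[pq]$ in the disk, with a density of order $|p-q|^\alpha$, and reject those which meet a chord kept earlier. We prove that the limiting lamination is a triangulation if and only if $\alpha\geq0$, and has positive area if and only if $\alpha>1$. We compute its Hausdorff dimension and the growth exponent of the number of chords for every $\alpha>-1$. The exponent $(\sqrt{17}-3)/2$ of the uniform model is not universal: at the critical point $\alpha=0$ it belongs to a continuous family, given by the ground states of Schr\"odinger operators. The proofs use explicit martingales and supermartingales for a multitype branching process.
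\end{abstract}

\section{Introduction}

This paper describes how a random recursive lamination depends on the law of its chords. We begin with the construction, which is due to Curien and Le Gall \cite{CLG} in the uniform case. Fix $\alpha>-1$ and a positive symmetric Lipschitz function $f$ on $\sun\times\sun$, where $\sun$ is the unit circle, and put
$$\varphi(p,q)=|p-q|^\alpha f(p,q).$$
Independent chords $[pq]$, whose feet have a joint density proportional to $\varphi$, are thrown one after the other. A chord is \emph{kept} if it meets none of the chords kept before it. Let $L_n$ be the union of the chords kept among the first $n$. We write $N_n$ for their number, and $N_n(r)$ for the number of those which are longer than $r$. The limiting lamination is
$$L_\infty=\overline{\textstyle\bigcup_{n\geq1}L_n}.$$
It is called \emph{maximal}, or a triangulation, if its complement in the closed disk $\overline{\mathbb D}$ is a disjoint union of open triangles with vertices on $\sun$. Set $\beta^*=(\sqrt{17}-3)/2$.

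\begin{theorem*}[\cite{CLG}]
If $\varphi$ is constant, then almost surely $L_\infty$ is maximal, its Hausdorff dimension is $1+\beta^*$, and $N_n\sim\sqrt{\pi n}$.
\end{theorem*}

The exponent $\beta^*$ had appeared in a greedy model of RNA folding \cite{DHW}, and it governs the scaling limit of the dual tree, obtained by Broutin and Sulzbach \cite{BS}. Maximality is proved in \cite{CLG} through the extinction of a multitype branching process, which Curien and Peres \cite{CP} showed to be exactly critical. This raises the question of whether maximality and the exponent $\beta^*$ survive a change in the law of the chords. The works just cited all use the fact that each piece of the disk, once its sides are contracted, carries a copy of the whole process. This property is lost for a general density, and we know of no earlier result in that setting. Our first theorem gives the phase diagram.

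\begin{theorem}\label{main}
The following statements hold almost surely.
\begin{itemize}
\item[(i)] If $\alpha<0$, then for every $r>0$ only finitely many kept chords are longer than $r$. In particular $L_\infty$ has dimension $1$ and is not maximal.
\item[(ii)] If $\alpha\geq0$, then $L_\infty$ is maximal.
\item[(iii)] If $0<\alpha\leq1$, then
$$\dim L_\infty=2\sqrt{2+2\alpha}-1-\alpha.$$
\item[(iv)] The area of $L_\infty$ is positive if $\alpha>1$, and zero if $\alpha\leq1$.
\item[(v)] For every $\alpha>-1$ we have
$$\frac{\log N_n}{\log n}\underset{n\to\infty}{\longrightarrow}\max\Big(\frac1{2+\alpha}\,,\ \sqrt2-1\Big).$$
If $\alpha>0$, then $N_n(r)=n^{\sqrt2-1+o(1)}$ for all small enough $r>0$.
\end{itemize}
\end{theorem}

\begin{rek}
The thresholds $\alpha=0$ and $\alpha=1$ are two of the random chords of Bertrand's paradox: the chord with independent uniform feet, and the chord cut by an isotropic random line. Out of $n$ isotropic lines we thus keep $n^{\sqrt2-1+o(1)}$, and the limit is a triangulation of dimension $2$ and zero area. The value $\sqrt2-1$ was found by Tarjus and Viot \cite{TV} from a rate equation modelling the sequential deposition of needles. We make no claim about that model.
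\end{rek}

None of these statements depends on $f$. The dimension at the critical point $\alpha=0$ does. For $\rho>0$ and $\lambda\geq0$, let
\begin{equation}\label{Lambda}
\Lambda(\rho,\lambda)=\sup\left\{\int_{\mathbb R}\Big(\frac{\lambda\rho}{\rho+\cosh u}\,\psi(u)^2-\psi'(u)^2\Big)du\ :\ \psi\in H^1(\mathbb R),\ \int_{\mathbb R}\psi^2=1\right\},
\end{equation}
and let $\beta(\rho)$ be the unique solution in $(0,1)$ of $\beta^2/4=\Lambda(\rho,1-\beta)$. To a chord $[pq]$ we attach the ratio
$$\rho(p,q)=\frac{f(p,q)}{\sqrt{f(p,p)f(q,q)}}.$$

\begin{theorem}\label{critical}
The function $\beta$ is an increasing bijection from $(0,\infty)$ onto $(0,2\sqrt2-2)$, and $\beta(1)=\beta^*$. Suppose that $\alpha=0$, and let $\beta_r$ be the supremum of $\beta(\rho(p,q))$ over the kept chords $[pq]$ longer than $r$. Then almost surely
$$\dim L_\infty=1+\beta_0\qquad\mbox{and}\qquad N_n(r)=n^{\beta_r/2+o(1)}$$
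for every $r>0$ such that some kept chord is longer than $r$.
\end{theorem}

\begin{rek}
Short chords have a ratio close to $1$. Hence for $\alpha=0$ the dimension is at least $1+\beta^*$, and it equals $1+\beta^*$ almost surely if and only if $f(p,q)^2\leq f(p,p)f(q,q)$ for all $p,q$. The dimension can be random. This happens if $\rho$ exceeds $1$ only near one diameter, since the first chord may either lie in that region or cross all of it.
\end{rek}

Both theorems are proved by following the pieces of the disk which touch two given arcs. They form a branching process, introduced in Section \ref{sec:branching}, where we also give a short proof of maximality. In Section \ref{sec:critical} we reduce the equation for its harmonic functions to a Schr\"odinger equation and deduce Theorem \ref{critical}. Section \ref{sec:other} treats $\alpha\neq0$.

\section{A branching process of fragments}\label{sec:branching}

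From now on the chords are thrown according to a Poisson process with intensity $\varphi(p,q)\,dp\,dq\,dt$ on unordered pairs, where $dp$ is arc length. We index $L$ and $N$ by the time $t$, which does not affect the exponents. The letters $c,C$ denote positive constants that may change from line to line.

A \emph{fragment} is a connected component of $\overline{\mathbb D}\setminus L_t$. Its \emph{trace} is its intersection with $\sun$, its \emph{ends} are the components of the trace, and its \emph{mass} is the length of the trace. A chord is kept when its feet lie in the same fragment, so distinct fragments evolve independently. All feet are almost surely distinct. We shall often use the following observation:
\begin{equation}\label{foot}
\mbox{an arc containing both feet of a thrown chord contains a foot of a kept chord.}
\end{equation}
It implies that the length of the longest end tends to $0$. Thus $L_\infty$ is the union of $\sun$ and of the \emph{leaves}, that is, the kept chords and their non-degenerate limits.

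\subsection{Bridges}

A \emph{box} is a pair $(I,J)$ of disjoint closed arcs of length at most $1$. We parametrize $I$ counterclockwise and $J$ clockwise. A \emph{rung} is a kept chord with one foot in each arc, and $R_t$ is the number of rungs at time $t$. Let $\Gamma\subset I\times J$ be the closure of the set of all rungs, let $\Gamma_1,\Gamma_2$ be its projections, and let $L_\Gamma$ be the union of the corresponding leaves. Each leaf is interior to arbitrarily small boxes with rational endpoints, so upper bounds for $L_\infty$ follow from upper bounds for $L_\Gamma$ in small deterministic boxes.

\begin{lemma}\label{geometry}
If $\Gamma\neq\varnothing$, then $\dim L_\Gamma=1+\dim\Gamma\geq1+\dim\Gamma_1$. The area of $L_\Gamma$ is positive if and only if $\Gamma_1$ or $\Gamma_2$ has positive length.
\end{lemma}

\begin{proof}
Leaves do not cross, so $\Gamma$ is totally ordered for the product order. Hence the sum of the two parameters is a bi-Lipschitz map from $\Gamma$ onto a compact set $\Sigma\subset\mathbb R$. Comparing complementary intervals gives $|\Sigma|=|\Gamma_1|+|\Gamma_2|$. The map $(p,q,s)\mapsto(1-s)p+sq$ from $\Gamma\times[0,1]$ onto $L_\Gamma$ is Lipschitz. If $(p,q),(p',q')\in\Gamma$, then $p'$ and $q'$ lie on the same side of the line $(pq)$, at distances at least $c|p-p'|$ and $c|q-q'|$ from it. The map is therefore bi-Lipschitz on $\Gamma\times[\frac13,\frac23]$, and both claims reduce to the same claims for $\Sigma\times[0,1]$.
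\end{proof}

A \emph{bridge} is a fragment whose trace meets $I$ and $J$ along sets $X$ and $Y$ of positive lengths $x$ and $y$. We write $e$ for the number of components of $X\cup Y$, and $D$ for the total length of the smallest subarcs of $I$ and $J$ containing $X$ and $Y$. A \emph{strip} is a bridge whose trace is $X\cup Y$. There is exactly one strip between two consecutive rungs. A new chord in a bridge is of one of three kinds.
\begin{itemize}
\item A rung creates two bridges, with lengths $(u,v)$ and $(x-u,y-v)$. Here $u$ and $v$ are the lengths of the parts of $X$ and $Y$ which precede its feet.
\item An \emph{inner} chord has both feet in $X$ or both in $Y$. It leaves one bridge, from which the part between its feet is removed.
\item Any other chord leaves at most one bridge, and replaces $X$ and $Y$ by initial or final segments of themselves. There is no such chord in a strip.
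\end{itemize}
The number $e$ increases only when both feet fall in the same component of $X\cup Y$, and then it increases by one. A chord is \emph{wide} for a subset $Z$ of an arc if it joins the first third of $Z$ to its last third, measured by length. For $\alpha\geq0$, wide chords for $X$ appear at rate at least $cx^{2+\alpha}$.

For a function $h\geq0$ on bridges, we set
$$\A h(F)=\int\Big(\sum_{F'}h(F')-h(F)\Big)\varphi(p,q)\,dp\,dq,$$
where the integral is over the chords in $F$ and the sum is over the resulting bridges. We write $\langle h\rangle_t$ for the sum of $h$ over the bridges present at time $t$. Its drift is $\langle\A h\rangle_t$, so it is a supermartingale if $\A h\leq0$.

If $h$ is a non-decreasing function of $x$ and $y$, only rungs can contribute positively to $\A h$. In particular, let $b_-$ and $b_+$ be the minimum and the maximum of $\varphi$ on $I\times J$. Then for $\sigma,\tau\geq0$,
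\begin{equation}\label{monomial}
\A(x^\sigma y^\tau)\leq\Big(\frac{2b_+}{(\sigma+1)(\tau+1)}-b_-\Big)x^{\sigma+1}y^{\tau+1}.
\end{equation}
Rungs alone, at constant intensity, give the fragmentation behind the rate equation of \cite{TV}. That fragmentations with two variables have a whole curve of conserved moments, here $(\sigma+1)(\tau+1)=2$, is well known in physics \cite{KB}.

\subsection{Maximality}

Cut $\sun$ into $n\geq3$ arcs $I_1,\ldots,I_n$. At any time, at most one fragment meets all of them in positive length, because every chord leaves one of the arcs entirely on one side. We call this fragment \emph{central}. Let $x_1,\ldots,x_n$ be the lengths in question, $m$ their sum and $z$ their minimum.

\begin{lemma}\label{central}
Let $\alpha\geq0$. On the event that there is a central fragment at all times, we have almost surely $\int_0^\infty mz\,dt=\infty$. If $\alpha=0$, we also have $\int_0^\infty z^2\,dt=\infty$.
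\end{lemma}

\begin{proof}
We use the argument of Robbins and Siegmund \cite{RS}. Suppose that a process $G\geq0$ has drift at most $a_t-b_t$, with $a_t,b_t\geq0$. Then $K+G+\int(b-a)$, stopped when $\int a$ reaches $K$, is a non-negative supermartingale. So on the event $\{\int_0^\infty a<\infty\}$, the process $G$ is bounded and $\int_0^\infty b<\infty$.

Take $G=\log(2\pi/z)$, with $G=0$ once the central fragment has disappeared. Consider a chord that leaves a central fragment and brings $z$ below a level $u<z$. It must have a foot among the first or the last $u$ units of length of the trace on some $I_i$. Since $\varphi$ is bounded, such chords have rate at most $Cmu$. The drift of $G$ is thus at most $\int_0^zCmu\,du/u=Cmz$. If $\int mz$ were finite, $z$ would stay bounded away from $0$, which is absurd.

For $\alpha=0$ take $G=\log(m/z)$, with the same convention. Wide chords for the longest of the $n$ traces have rate at least $cm^2$, leave a central fragment and decrease $\log m$ by at least $c$. So the drift is at most $Cmz-cm^2\leq C'z^2-\frac c2m^2$. If $\int z^2$ were finite, then $\int m^2$ and $\int mz$ would be finite too.
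\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Since $\sun\subset L_\infty$, each component of $\overline{\mathbb D}\setminus L_\infty$ is the interior of the convex hull of a closed subset of $\sun$. Suppose that one of these subsets contains four points. Choose a partition into arcs $I_1,\ldots,I_4$ with rational endpoints, each having one of the four points in its interior. Then there is a central fragment at all times, and no kept chord joins two opposite arcs. But such chords are kept at rate at least $c(x_1x_3+x_2x_4)\geq cmz/4$. By Lemma \ref{central} and the conditional Borel--Cantelli lemma, this has probability zero for each partition.
\end{proof}

\begin{corollary}\label{rungs}
Let $\alpha=0$ and fix a box. Almost surely it has either no rung or infinitely many.
\end{corollary}

\begin{proof}
Suppose that there are finitely many rungs, and at least one. Let $K,K'$ be the two arcs of $\sun\setminus(I\cup J)$, and consider the rung closest to $K$. After its birth, the fragment adjacent to it on the side of $K$ is a bridge and not a strip. Hence it is central for the partition $(I\cup K',J,K)$, and it does not meet $K'$. It receives rungs at rate at least $cz^2$, and we conclude as before.
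\end{proof}

\subsection{Growth rates and dimensions}

The next two lemmas turn supermartingales into upper bounds.

\begin{lemma}\label{count}
Let $0<\sigma<1$. Suppose that $h\geq(xy)^\sigma$ and $\A h\leq-c_0b_+xy\,h$ for some $c_0>0$. Then
$$\E[R_t]\leq(\sigma^{-1}+c_0^{-1})\,\langle h\rangle_0\,(b_+t)^\sigma.$$
\end{lemma}

\begin{proof}
A bridge receives rungs at rate at most $v=b_+xy$, and $v\leq s^{\sigma-1}v^\sigma+s^\sigma v^{1+\sigma}$ for every $s>0$. Sum over the bridges present at time $s$ and integrate over $s\leq t$. It remains to note that $\E\langle v^\sigma\rangle_s$ and $c_0\int_0^\infty\E\langle v^{1+\sigma}\rangle_s\,ds$ are both at most $b_+^\sigma\langle h\rangle_0$.
\end{proof}

By monotonicity and the Borel--Cantelli lemma along $t=2^i$, such a bound gives $R_t\leq t^{\sigma+o(1)}$ almost surely.

\begin{lemma}\label{cover}
Let $\alpha\geq0$, $k=1+\alpha$ and $d>0$. Let $g(x,y)\geq0$ be non-decreasing in both variables, with $\A g\leq-cxy\,g$. Suppose that for each $\varepsilon\in(0,1]$ we have $g(x,\varepsilon x^k)\asymp g(\varepsilon x^k,x)\asymp x^d$ on $(0,1]$. Then $\dim\Gamma\leq d$ almost surely.
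\end{lemma}

\begin{proof}
Put $w=x\vee y$. Keeping only the rungs and the wide chords for the longer side, we get
$$\A(x^d+y^d)\leq Cxy\,w^d-cw^{k+1+d}.$$
If $x\wedge y\leq\varepsilon w^k$, with $\varepsilon$ small, the first term is at most half the second in absolute value. Otherwise $w^d\leq Cg$. So for a large constant $A$, the function $h=x^d+y^d+Ag$ satisfies $\A h\leq-c(w^{k+1+d}+xy\,g)$. Now $g\leq Cw^d$ if $x\wedge y\leq w^k$, and $w^{k+1}\leq xy$ otherwise. Therefore
\begin{equation}\label{strict}
\A h\leq-cw^{k+1}h.
\end{equation}
The number $e$ increases at rate at most $Cw^{k+1}$. It follows that $\A((1+\eta)^eh)\leq0$ for some $\eta>0$.

At time $t$, the set $\Gamma$ is covered, up to finitely many points, by the closures of the products of a component of $X$ and a component of $Y$ from the same bridge. Their diameters tend to $0$ uniformly as $t\to\infty$. The sum of the $d$-th powers of these diameters is at most $\langle e^2(x+y)^d\rangle_t\leq C\langle(1+\eta)^eh\rangle_t$. By Fatou's lemma, $\Gamma$ has finite $d$-dimensional Hausdorff measure.
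\end{proof}

For lower bounds we build trees of strips. The children of a strip are obtained by running the process inside it, freezing its descendants according to a stopping rule, and selecting some of the frozen strips. Given the generations up to $j$, the members of generation $j$ then evolve independently. The next lemma is a version of a classical second moment argument, see \cite{Haw}.

\begin{lemma}\label{tree}
Suppose that in such a tree every strip has at most $M$ children, and at least $\mu>1$ in conditional expectation. Suppose also that $x\geq c\delta^j$ in generation $j$, where $\delta<1$. Then, with a probability bounded below in terms of $M$ and $\mu$ only, the generation sizes satisfy $\liminf\mu^{-j}Z_j>0$ and we have $\dim\Gamma_1\geq\log\mu/\log(1/\delta)$.
\end{lemma}

\begin{proof}
After a random thinning we may assume that every conditional mean equals $\mu$. The conditional variance of $Z_{j+1}$ is at most $M^2Z_j$. Hence $\mu^{-j}Z_j$ converges to a limit $W$ with $\E W=1$ and $\E W^2\leq C(M,\mu)$, and $W>0$ with probability at least $1/C(M,\mu)$. The same holds for the limit $W_F$ of the subtree of each strip $F$. There is a measure $\nu$ on the rays of the tree which gives mass $\mu^{-j}W_F$ to the rays through a strip $F$ of generation $j$.

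The arcs of $I$ spanned by the strips of a ray are nested. Map the ray to the first point of their intersection, which belongs to $\Gamma_1$. The arcs of generation $j$ have disjoint interiors and length at least $c\delta^j$. So two rays whose images are closer than $c\delta^j$ pass through equal or consecutive strips of that generation. The expected $\nu\otimes\nu$-measure of such pairs is at most $3\,\E\sum_F(\mu^{-j}W_F)^2\leq C\mu^{-j}$. The image of $\nu$ thus has finite $\gamma$-energy whenever $\delta^{-\gamma}<\mu$, and Frostman's criterion applies.
\end{proof}

\section{The critical case}\label{sec:critical}

\subsection{A martingale}

Suppose for a moment that inner chords have intensity $1$ and rungs have intensity $\rho$. Then a function $h(x,y)$ satisfies $\A h=0$ on strips exactly when
\begin{equation}\label{harmonic}
\int_0^xu\,h(u,y)\,du+\int_0^yv\,h(x,v)\,dv+\kappa\rho\int_0^x\!\!\int_0^yh(u,v)\,dv\,du=\Big(\frac{x^2+y^2}2+\rho xy\Big)h(x,y)
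\end{equation}
with $\kappa=2$. We solve this equation for every $\kappa>1$, since the extra parameter will absorb the variations of $\varphi$.

Let $\lambda>0$. Testing \eqref{Lambda} on $\sqrt\varepsilon\,e^{-\varepsilon|u|}$ shows that $\Lambda=\Lambda(\rho,\lambda)>0$. We use the following standard facts on even, exponentially decaying potentials \cite{BSh}. The supremum is attained at a positive even function $\psi$, which satisfies
\begin{equation}\label{schrodinger}
\psi''(u)=\Big(\Lambda-\frac{\lambda\rho}{\rho+\cosh u}\Big)\psi(u)\qquad\mbox{and}\qquad\psi(u)\asymp e^{-\sqrt\Lambda\,|u|}.
\end{equation}
It follows from \eqref{Lambda} that $\Lambda$ is continuous, vanishes at $\lambda=0$, and is strictly increasing in both variables for $\lambda>0$. So the equation $\beta^2/4=\Lambda(\rho,\kappa-1-\beta)$ has a unique solution $\beta(\rho,\kappa)\in(0,\kappa-1)$. This solution is continuous and strictly increasing in $\rho$ and $\kappa$, and $\beta(\rho)=\beta(\rho,2)$.

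We have $\Lambda(\rho,\lambda)\leq\lambda\rho/(1+\rho)$, and $\Lambda(\rho,\lambda)\uparrow\lambda$ as $\rho\to\infty$. Hence $\beta(\rho)$ tends to $0$ as $\rho\to0$, and to the positive root $2\sqrt2-2$ of $\beta^2/4=1-\beta$ as $\rho\to\infty$. For $\rho=1$, the function $\cosh(u/2)^{-\beta}$ solves \eqref{schrodinger} with $\Lambda=\beta^2/4$ and $\lambda=\beta(\beta+1)/2$. Being positive, it is the ground state. Thus $\beta(1)$ solves $\beta(\beta+1)/2=1-\beta$, that is, $\beta(1)=\beta^*$. This proves the first sentence of Theorem \ref{critical}.

\begin{proposition}\label{hprop}
For $\rho>0$ and $\kappa>1$, equation \eqref{harmonic} has a solution $h_{\rho,\kappa}$ which is increasing in both variables and satisfies $h_{\rho,\kappa}(x,y)\asymp(x\wedge y)^{\beta(\rho,\kappa)}$.
\end{proposition}

\begin{proof}
Write $\beta=\beta(\rho,\kappa)$ and $\lambda=\kappa-1-\beta$. With $\psi$ as in \eqref{schrodinger}, put
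$$h(x,y)=(xy)^{\beta/2}\,\psi\big(\log(x/y)\big).$$
Then $h\asymp(x\wedge y)^\beta$. The function $e^{-\beta u/2}(\psi'+\frac\beta2\psi)$ has derivative $e^{-\beta u/2}(\psi''-\frac{\beta^2}4\psi)<0$ and tends to $0$ at $+\infty$, so it is positive. Hence $h$ increases in $x$, and by symmetry in $y$.

Let $Q=(x^2+y^2)/2+\rho xy=xy(\rho+\cosh u)$, where $u=\log(x/y)$. Since $xy\,\partial_x\partial_yh=(xy)^{\beta/2}(\frac{\beta^2}4\psi-\psi'')$, equation \eqref{schrodinger} reads $Q\,\partial_x\partial_yh=\lambda\rho h$. Let $\Delta$ be the left side of \eqref{harmonic} minus the right side. Using Euler's relation $x\partial_xh+y\partial_yh=\beta h$, we find
\begin{align*}
\partial_x\partial_y\Delta&=x\partial_yh+y\partial_xh+\kappa\rho h-\big(Q\,\partial_x\partial_yh+(x+\rho y)\partial_yh+(y+\rho x)\partial_xh+\rho h\big)\\
&=(\kappa-1-\beta)\rho h-Q\,\partial_x\partial_yh=0.
\end{align*}
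Moreover $\Delta$ is continuous on $[0,\infty)^2$ and vanishes on both axes. So $\Delta=0$.
\end{proof}

For $\rho=1$ and $\kappa=2$ we recover a multiple of $(xy/(x+y))^{\beta^*}$, the mean height profile of \cite{DHW,CLG}. The monotonicity of $h$ is what allows a comparison with non-constant intensities. The next statement is the first instance, and it will also serve for $\alpha>0$.

\begin{proposition}\label{lower}
Let $\rho>0$, $1<\kappa\leq2$ and $0<\gamma<\beta(\rho,\kappa)$. Consider a strip such that
$$\varphi\leq a_1\mbox{ on }X\times X,\qquad\varphi\leq a_2\mbox{ on }Y\times Y,\qquad\tfrac\kappa2\,b\leq\varphi\leq b\mbox{ on }X\times Y,$$
where $b=\rho\sqrt{a_1a_2}$. With a probability bounded below in terms of $\rho,\kappa,\gamma$ only, its descendants ensure that $\dim\Gamma_1\geq\gamma$ and $\liminf t^{-\gamma/2}R_t>0$.
\end{proposition}

\begin{proof}
Multiply lengths by $\sqrt{a_1}$ on $I$ and by $\sqrt{a_2}$ on $J$. Inner chords now have intensity at most $1$, and rungs have intensity between $\kappa\rho/2$ and $\rho$. By Proposition \ref{hprop}, the function $h=h_{\rho,\kappa}$ satisfies $\A h\geq0$ on the descendants of our strip. Write $\beta=\beta(\rho,\kappa)$ and call $x\wedge y$ the \emph{size} of a strip.

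Fix a small $\delta$, take a strip of size $s$ and put $w=\delta s$. We run the process inside it for a time $T=\delta^{-5}s^{-2}$, freezing every strip whose size is less than $w$. Its children are the frozen strips of size at least $w/2$. There are at most $2/\delta$ of them.

An unfrozen strip produces frozen strips at rate at most $2\rho w(x+y)+w^2$. Since $x+y\geq2w$, it produces children at rate at least
$$\kappa\rho\,\frac w2\Big(x+y-\frac{3w}2\Big)\geq\frac\rho8\,w(x+y).$$
This has two consequences. First, if $\mu$ is the expected number of children, the expected number of frozen strips is at most $C\mu$. Second, children appear at rate at least $cw^2$ as long as some strip is unfrozen. So the probability that one remains at time $T$ is at most $(2/\delta)/(cw^2T)=C\delta^2$. There are never more than $1/\delta$ unfrozen strips, and the submartingale property gives
$$cs^\beta\leq C\mu(\delta s)^\beta+C\delta s^\beta.$$
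The constants depend only on $\rho$ and $\kappa$. For $\delta$ small we obtain $\mu\geq c\delta^{-\beta}\geq(2/\delta)^\gamma$.

Now iterate. The strips of generation $j$ have size at least $c(\delta/2)^j$, are born before time $C(2/\delta)^{2j}$, and are separated from one another by rungs. Lemma \ref{tree} gives both claims.
\end{proof}

\subsection{Proof of Theorem \ref{critical}}

Let $\alpha=0$ and $\varepsilon>0$. Fix $p\neq q$ and write $\beta=\beta(\rho(p,q))$. We first consider a deterministic box containing $(p,q)$, so small that $\varphi$ is nearly constant on each of $I\times I$, $J\times J$ and $I\times J$.

\medskip
\noindent\textsc{Lower bound.} Let $a_1,a_2$ be the maxima of $\varphi$ on $I\times I$ and $J\times J$. Every strip satisfies the assumptions of Proposition \ref{lower} with $b=b_+$ and $\kappa=2b_-/b_+$. By continuity we may take $\gamma=\beta-\varepsilon$. When the $(n+1)$-th rung appears there are $n$ strips, which evolve independently. So by Corollary \ref{rungs}, almost surely on the event that the box has a rung,
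\begin{equation}\label{lowbox}
\dim\Gamma\geq\beta-\varepsilon\qquad\mbox{and}\qquad R_t\geq t^{(\beta-\varepsilon)/2-o(1)}.
\end{equation}

\noindent\textsc{Upper bound.} Now let $a_1,a_2$ be the minima of $\varphi$ on $I\times I$ and $J\times J$. Choose $b$ slightly smaller than $b_-$, and set
$$\rho=\frac b{\sqrt{a_1a_2}},\qquad\kappa=\frac{2b_+}b,\qquad g(x,y)=h_{\rho,\kappa}(\sqrt{a_1}\,x,\sqrt{a_2}\,y).$$
By continuity, $d=\beta(\rho,\kappa)$ is at most $\beta+\varepsilon$. Since $g$ is increasing, \eqref{harmonic} gives
\begin{align*}
\A g&\leq a_1\int_0^xu\big(g(u,y)-g(x,y)\big)du+a_2\int_0^yv\big(g(x,v)-g(x,y)\big)dv\\
&\qquad+2b_+\int_0^x\!\!\int_0^yg-b_-xy\,g\ =\ -(b_--b)\,xy\,g.
\end{align*}
As $g\asymp(x\wedge y)^d$, Lemma \ref{cover} applies with $k=1$. By \eqref{strict}, the function $h$ built in its proof satisfies the assumptions of Lemma \ref{count} with $\sigma=d/2$. So almost surely
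\begin{equation}\label{upbox}
\dim\Gamma\leq\beta+\varepsilon\qquad\mbox{and}\qquad R_t\leq t^{(\beta+\varepsilon)/2+o(1)}.
\end{equation}

Choose a countable family of such boxes, on each of which $\beta(\rho(\cdot,\cdot))$ varies by at most $\varepsilon$, and whose interiors form a base of the topology off the diagonal. Apply \eqref{lowbox} to a box around a given kept chord. If that chord is longer than $r$, we take a box whose chords are all longer than $r$. With Lemma \ref{geometry}, this gives the two lower bounds of the theorem up to $2\varepsilon$.

Conversely, every leaf is interior to one of our boxes, and this box has a rung. So \eqref{upbox} gives $\dim L_\infty\leq1+\beta_0+2\varepsilon$. By compactness, the kept chords longer than $r$ are covered by finitely many boxes, each containing one of them. Hence $N_t(r)\leq t^{\beta_r/2+\varepsilon+o(1)}$. We let $\varepsilon\to0$ to conclude. \qed

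\section{The other cases}\label{sec:other}

\subsection{The number of chords}

\begin{proof}[Proof of Theorem \ref{main} (v)]
\textsc{Lower bound.} Cut the circle into about $t^{1/(2+\alpha)}$ equal arcs. By time $t$, each of them has received both feet of a thrown chord with probability at least $c$, independently of the others. By \eqref{foot} and the Borel--Cantelli lemma, $N_t\geq ct^{1/(2+\alpha)}$ for all large $t$.

Let $\alpha>0$. If every rational box had finitely many rungs, all leaves would be kept chords. These have distinct feet and cannot bound a triangle. So by maximality some rational box has infinitely many rungs. In a given box, all strips but a bounded number have $D\leq\varepsilon$. Since $\varphi$ vanishes on the diagonal, these strips satisfy the assumptions of Proposition \ref{lower} for any prescribed $\rho$ and $\kappa<2$, once $\varepsilon$ is small enough. Hence almost surely, in a rational box with infinitely many rungs, $R_t\geq t^{\beta(\rho,\kappa)/2-o(1)}$. Letting $\kappa\to2$ and $\rho\to\infty$ gives $R_t\geq t^{\sqrt2-1-o(1)}$.

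\textsc{Upper bound.} Let $\sqrt2-1<\sigma<1$. The chords of length between $2^{-j}$ and $2^{1-j}$ can be covered by $C2^j$ boxes with sides at most $2^{-j}$, in which $b_+\leq C2^{-j\alpha}$ and $b_-/b_+$ is as close to $1$ as we wish. By \eqref{monomial}, Lemma \ref{count} applies to $h=(xy)^\sigma$ with the same $c_0$ in all of them. The expected number of such chords kept by time $t$ is thus at most $C2^j(2^{-j(2+\alpha)}t)^\sigma$. This gives $\E N_t(r)\leq C(r)t^\sigma$, and also $\E N_t\leq Ct^\sigma$ if $\sigma>1/(2+\alpha)$.
\end{proof}

\subsection{Dimension and area for $\alpha>0$}

Here $k=1+\alpha>1$. We first produce strips in which inner chords are rare. A chord in a fragment with a single end, of length $\ell$, creates a fragment with one end and a fragment with two ends $X,Y$. We call the latter an \emph{$\eta$-seed} if $\ell\leq\eta$ and $x,y\in[\eta\ell,2\eta\ell]$. For small $\eta$ and $\ell\leq\eta$, this has probability at least $c(\eta)$. Following a nested sequence of fragments with one end, we almost surely obtain infinitely many $\eta$-seeds, which evolve independently. It therefore suffices to prove our lower bounds inside a seed, with a probability bounded away from $0$.

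We regard a seed as a strip of the box $(\overline X,\overline Y)$, and measure lengths in units of $\ell$. Consider a strip obtained from it by rungs only, so that it still has two ends. The probability that its next chord is not a rung is at most
\begin{equation}\label{risk}
C\Big(\frac{x^k}y+\frac{y^k}x\Big).
\end{equation}
Given that this chord is a rung, its relative position $(u/x,v/y)$ has density $1+O(\eta)$ on $[0,1]^2$. The constants depend only on $\varphi$. For the seed itself, \eqref{risk} is at most $C\eta^\alpha$.

\begin{proof}[Proof of Theorem \ref{main} (iii)]
For $1<l<2$, set
$$\sigma=\sqrt{2l}-1,\qquad\tau=\sqrt{2/l}-1,\qquad d(l)=\sigma+l\tau=2\sqrt{2l}-1-l.$$
Then $0<\tau<\sigma<1$, $(\sigma+1)(\tau+1)=2$ and $\sigma+1=l(\tau+1)$. We must show that $\dim L_\infty=1+d(k)$, where $d(2)=1$.

\textsc{Lower bound.} Take $l<k$ and put $\chi=1/(\sigma+1)$. Consider first the ideal process in which every chord is a rung with a uniform position. After $n$ generations there are $2^n$ strips. The lengths of each one have been multiplied by factors $(P,Q)$, which are independent products of $n$ uniform variables. If each strip is weighted by $P^\sigma Q^\tau$, the expected total weight is $1$. Under the weighted law, $-\log P$ and $-\log Q$ are sums of $n$ independent exponential variables with means $\chi$ and $l\chi$. Call a strip \emph{good} if
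$$|\log P+n\chi|\leq\varepsilon n\qquad\mbox{and}\qquad|\log Q+nl\chi|\leq\varepsilon n.$$
By the law of large numbers, for large $n$ the expected number of good strips is at least $\frac12\exp(n(\chi d(l)-2\varepsilon))$. Since $1<l<k$, a good strip satisfies $P^k\leq Q$ and $Q^k\leq P$ if $\varepsilon$ is small.

Fix such $\varepsilon$ and $n$, and return to the true process in an $\eta$-seed. The children of a strip are the good strips obtained from it by $n$ consecutive rungs. The quantity \eqref{risk} does not increase from a strip to its children, and it stays below $C(n)\eta^\alpha$ at the intermediate steps. So for $\eta$ small, every strip of this tree has on average at least $\mu=\frac14\exp(n(\chi d(l)-2\varepsilon))$ children. Lemma \ref{tree} applies with $M=2^n$ and $\delta=\exp(-n(\chi+\varepsilon))$. The ratio $\log\mu/\log(1/\delta)$ can be made arbitrarily close to $d(k)$, and Lemma \ref{geometry} concludes.

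\textsc{Upper bound.} There is nothing to prove if $k=2$. Otherwise take $l=k$, $\sigma'>\sigma$ and $g=x^{\sigma'}y^\tau+y^{\sigma'}x^\tau$. By \eqref{monomial}, we have $\A g\leq-cxy\,g$ in every box where $b_-/b_+$ is close to $1$. As $\sigma'>\tau$, the other assumption of Lemma \ref{cover} holds with $d=\sigma'+k\tau$. We let $\sigma'$ decrease to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
For $\alpha<1$ the dimension is less than $2$, by part (iii), Theorem \ref{critical}, and part (i) which is proved below. Two cases remain.

\textsc{Case $\alpha>1$.} In an $\eta$-seed, let $M_n$ be the sum of $x$ over the strips obtained by $n$ consecutive rungs, divided by its initial value. The sequence $M_n\leq1$ is non-increasing. Let $\widehat\E$ refer to the line of descent in which each chord is conditioned to be a rung, and each new strip is chosen proportionally to $x$. Let $\pi_i$ be the probability that the next chord in the $i$-th strip of this line is not a rung. Then
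$$\E M_n=\widehat\E\prod_{i<n}(1-\pi_i)\geq1-\sum_{i\geq0}\widehat\E\,\pi_i.$$
At each step of the line, $(x,y)$ is multiplied by a pair $(u,v)$ with conditional density $2u(1+O(\eta))$. For the density $2u$, the means of $(u^k/v)^s$ and $(v^k/u)^s$ are
$$\frac2{(2+ks)(1-s)}\qquad\mbox{and}\qquad\frac2{(2-s)(1+ks)}.$$
Since $k>2$, both are less than $1$ for some small $s>0$. Using $\pi_i\leq\pi_i^s$ and \eqref{risk}, we get $\sum\widehat\E\,\pi_i\leq C\eta^{\alpha s}\leq\frac12$ for $\eta$ small. So $\lim M_n>0$ with probability at least $\frac12$.

The arcs counted by $M_n$ have feet of rungs as endpoints, and their lengths tend to $0$ uniformly by \eqref{foot}. The decreasing limit of their unions is thus contained in $\Gamma_1$. When $\lim M_n>0$, Lemma \ref{geometry} shows that the area is positive.

\textsc{Case $\alpha=1$.} Fix a box. By symmetry it is enough to show that $|\Gamma_1|=0$. We claim that for large constants $A$ and $B$, the function
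$$h=x\big(\log_+(y/x^2)+AD+B\big)$$
satisfies $\A h\leq0$. It is non-decreasing in $y$ and $D$, and $\partial_xh\geq B-2$. Because of the wide chords for $X$, the chords other than rungs contribute at most $-c(B-2)x^4$.

Rungs preserve the sum of the terms $Bx$. They also satisfy $x'D'+x''D''\leq(x'\vee x'')D$ for the two new bridges, so the term $AxD$ contributes at most $-cAx^2yD$. It remains to treat the logarithm. Put $w=\log(y/x^2)$. A rung at relative position $(u,v)$ changes the sum of the logarithmic terms by $x$ times
$$u\Big(w+\log\frac v{u^2}\Big)_++(1-u)\Big(w+\log\frac{1-v}{(1-u)^2}\Big)_+-w_+.$$
The $L^1$ norm of this function on $[0,1]^2$ is bounded uniformly in $w$. Under the density $2u$, the variables $u^2$ and $v$ are independent and uniform, so $\xi=\log(v/u^2)$ has density $\frac12\exp(-|\xi|)$. The integral of the function is therefore
$$\E(w+\xi)_+-w_+=\tfrac12\exp(-|w|)\leq x^2/y.$$
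Since $\varphi$ varies by at most $CD$ on $X\times Y$, the logarithmic term contributes at most $Cx^4+Cx^2yD$. The claim follows.

The process $\langle x\rangle_t$ decreases to a limit $\langle x\rangle_\infty\geq|\Gamma_1|$. For $K>1$, the claim gives
$$\E\langle x\mathbf 1_{y>Kx^2}\rangle_t\leq C/\log K.$$
Now take a bridge with $y\leq Kx^2$, and follow it until it receives a rung or has lost a third of $X$. Until then, rungs have rate at most $CKx^3$, and wide chords on the side of $I$ have rate at least $cx^3$. So the loss comes first with probability at least $c(K)$, and
$$c(K)\,\E\langle x\mathbf 1_{y\leq Kx^2}\rangle_t\leq3\,\E\big[\langle x\rangle_t-\langle x\rangle_\infty\big]\underset{t\to\infty}{\longrightarrow}0.$$
Hence $\E\langle x\rangle_\infty\leq C/\log K$ for every $K$, and $|\Gamma_1|=0$ almost surely.
\end{proof}

\subsection{Local finiteness for $\alpha<0$}

Put $\theta=-\alpha\in(0,1)$, and fix an integer $K$ with $K^{\theta/4}\geq1000$. The \emph{cells} of generation $j$ are the $K^j$ arcs of the $K$-adic subdivision of $\sun$. Let $n_j(Z)$ be the number of these cells which meet a set $Z$ in positive length, and let $t_j=K^{(2-\theta)j}$. We need an a priori bound on $n_j$, which comes from counting ends as in \cite{CLG,CP}.

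\begin{lemma}\label{ends}
Almost surely, for all large $j$, the trace $Z$ of every fragment at time $t_j$ satisfies $n_j(Z)\leq K^{2\theta j/3}$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. There is a constant $C_0$ such that almost surely, for all large $t$,
\begin{equation}\label{apriori}
\mbox{all ends have length in }\big[t^{-C_0},\,t^{-\frac1{2-\theta}+\varepsilon}\big]\mbox{ and all masses are at most }t^{-\frac12+\varepsilon}.
\end{equation}
Each of the three bounds follows from the Borel--Cantelli lemma along $t=2^i$. For the first, the expected number of pairs of feet thrown within distance $s$ of each other is at most $C(ts^{1-\theta}+t^2s)$. For the second, \eqref{foot} shows that a given arc of length $s$ contains no foot with probability at most $\exp(-cts^{2-\theta})$. For the third, let $S=\sum m^n$ be the sum of the $n$-th powers of the masses, where $n\geq2$. Since $\varphi\geq c$ and $\sum m=2\pi$, its drift is at most $-c\sum m^{n+2}\leq-cS^{(n+1)/(n-1)}$. By Jensen's inequality $\E S\leq Ct^{-(n-1)/2}$, and we take $n$ large.

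Fix a point of $\sun$. The number of ends of its fragment increases only when a chord has both feet in the same end, and then it increases by one. When \eqref{apriori} holds, this happens at rate at most
$$C\,t^{-\frac12+\varepsilon}\,t^{-\frac{1-\theta}{2-\theta}+\varepsilon}=C\,t^{\frac\theta{4-2\theta}-1+2\varepsilon}.$$
The number of increases during $[1,t_j]$ which occur while \eqref{apriori} holds is thus dominated by a Poisson variable of mean $CK^{(\theta/2+4\varepsilon)j}$. We take a union bound over a grid of mesh $t_j^{-C_0}/2$, which meets every fragment. It shows that for large $j$, every fragment at time $t_j$ has at most $K^{(\theta/2+5\varepsilon)j}$ ends. Finally $n_j(Z)$ is at most $K^j|Z|$ plus twice the number of ends, and $K^j|Z|\leq K^{(\theta/2+2\varepsilon)j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Fix $r>0$ and a large integer $j_0$. The chords longer than $r$ are covered by finitely many boxes made of two cells of generation $j_0$ at distance at least $r/2$. Fix one of these boxes. The constants below do not depend on $j_0$. Let $T$ be the first time $t_j$, $j\geq j_0$, at which the bound of Lemma \ref{ends} fails. For $t\geq t_{j_0}$, define
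$$\Psi_t(X)=\frac1t+x^{\theta/4}+\sum_{j>j_0}K^{-3\theta j/4}\min\big(n_j(X),K^{2\theta j/3}\big).$$
This function is non-decreasing in $X$. It is bounded by a number $\varepsilon_0$ which tends to $0$ as $j_0\to\infty$. We claim that for $t_{j_0}\leq t<T$, the passage of time and the inner chords in $X$ give $\Psi_t(X)$ a drift at most $-cx^2$.

Let $t_i\leq t<t_{i+1}$. Starting from $A_{j_0}=I$, choose nested cells $A_j$ of generation $j$ such that $|X\cap A_{j+1}|\geq|X\cap A_j|/10$. Stop when this is impossible or when $j=i$. For the last cell $A_j$, the wide chords for $X\cap A_j$ have rate at least
\begin{equation}\label{widerate}
cK^{\theta j}\,100^{-j}x^2\geq c\,10^jK^{3\theta j/4}x^2.
\end{equation}

Suppose first that $j<i$. Each cell of generation $j+1$ carries less than a tenth of $X\cap A_j$. So the middle third of $X\cap A_j$ meets at least four of them, and a wide chord decreases $n_{j+1}(X)$ by at least one. Since $t_{j+1}\leq t<T$, we have $n_{j+1}(X)\leq K^{2\theta(j+1)/3}$. Hence $\Psi_t(X)$ drops by at least $K^{-3\theta(j+1)/4}$, and the claim follows from \eqref{widerate}.

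Suppose now that $j=i$. A wide chord decreases $x^{\theta/4}$ by at least $c10^{-i}x^{\theta/4}$. By \eqref{widerate} and the bound $t\leq K^{2(i+1)}$, the resulting drift is at most $-c(tx)^{\theta/4}x^2$. This suffices if $tx\geq1$. If $tx<1$, the term $1/t$ has derivative $-t^{-2}\leq-x^2$. The claim is proved.

The function $h=1+(\Psi_t(X)+\Psi_t(Y))/\varepsilon_0$ takes its values in $[1,3]$, and rungs have rate at most $Cxy$. Therefore, for $j_0$ large and $t_{j_0}\leq t<T$,
$$\partial_th+\A h\leq Cxy-\frac c{\varepsilon_0}(x^2+y^2)\leq0.$$
So $(\langle h\rangle_{t\wedge T})_{t\geq t_{j_0}}$ is a non-negative supermartingale, and is almost surely bounded. On the event $\{T=\infty\}$ the number of bridges stays bounded, and so does the number of rungs. By Lemma \ref{ends}, this event occurs for all large $j_0$. Thus only finitely many kept chords are longer than $r$.

It follows that $L_\infty$ is the union of $\sun$ and of countably many chords with distinct feet. It has dimension $1$, and no component of its complement is a triangle.
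\end{proof}

\end{document}
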